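\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcounter{hypA}
\newenvironment{hypA}{\refstepcounter{hypA}\begin{itemize}
\item[{\bf A\arabic{hypA}}]}{\end{itemize}}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xset}{\mathbb{X}}
\newcommand{\Yset}{\mathbb{Y}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Lset}{\mathcal{L}}
\newcommand{\mapS}{\bar{\mathrm{S}}}
\newcommand{\mapR}{\mathrm{R}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\1}{\mathbf{1}}

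\begin{document}

\title{A short proof of convergence for Block Online Expectation
Maximization in Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Block Online EM algorithm of Le Corff and Fort estimates the parameter of
a hidden Markov model from a data stream, with one EM step per block of
observations. We give a short, self-contained proof of its almost sure
convergence under the original assumptions. The block statistics are shown to
obey a strong law of large numbers uniformly in the parameter. This requires
only a variance bound and a finite net, and it makes the dependence between
the current estimate and the next block irrelevant. The rates of convergence,
with and without averaging, are then obtained from a single martingale
decomposition.
\end{abstract}

\section{Introduction}

Hidden Markov models (HMM) describe observations $\{Y_k\}$ as noisy
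measurements of an unobserved Markov chain $\{X_k\}$. Their parameters are
commonly fitted by the Expectation Maximization (EM) algorithm \cite{dlr}.
Every iteration of EM reads all the data, which rules out long data streams.
Online versions were therefore designed, for independent observations in
\cite{cm} and for HMM in \cite{md,cappe}.

Le Corff and Fort \cite{lf} introduced the \emph{Block Online EM} (BOEM)
algorithm, which cuts the stream into blocks of growing length and performs
one EM step on each block. Their main result \cite[Theorem~4.4]{lf} is that the
estimates converge almost surely to the fixed points of a deterministic
\emph{limiting EM} map. The model may be misspecified, and the E-step may be
approximated by Monte Carlo methods, such as those of \cite{lf-particle}. They
also found the rates of convergence of the algorithm and of its averaged
version \cite[Theorems~5.1 and~5.2]{lf}. To our knowledge, the proof in
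\cite{lf} and its supplement \cite{lf-supp} is the only one available.

The difficulty is that the parameter used on a block is computed from earlier
observations, and so is not independent of that block. In \cite{lf} this is
overcome by an $\rmL_p$ bound, proved by splitting each block into interlaced
sub-blocks of logarithmic length and applying Berbee's coupling lemma and Rio's
quantile inequality. The averaged algorithm needs a second coupling and
Rosenthal's inequality. The limit theory of the likelihood is taken from
\cite{dmr}, and the stability of perturbed iterations from \cite{fm}.

This paper proves the same three theorems with none of these tools. For
convergence, we bound the error on a block for all parameters at once, so that
it no longer matters how the current parameter was chosen. Since
$\sum_n1/\tau_n<\infty$, where $\tau_n$ is the length of the $n$-th block, a
variance bound is enough for this. For the rates, we observe that the error on
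a block is a sum of martingale increments bounded in $\rmL_p$, plus a bounded
remainder. Besides textbook facts, the only result we quote is Burkholder's
inequality, and it is used for the rates alone.

The ingredients are classical, and our contribution is the route through them.
Finite nets have served to prove uniform laws of large numbers since
\cite{wald}. Sample and population EM maps are compared uniformly in the
parameter in \cite{bwy}, and for HMM in \cite{ybw}, where truncated smoothing
windows are also used; these two works give local, finite-sample guarantees.
The martingale approximation is in the manner of Gordin \cite{gordin} and
McLeish \cite{mcleish}, and subadditivity was applied to HMM likelihoods by
Leroux \cite{leroux}. Our level-crossing argument is a variant of those in
\cite{benaim,fm}. The limiting EM map, its Lyapunov function and the
linearization at a fixed point are those of \cite{lf}, which builds on
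\cite{fm}.

Section~\ref{sec:algo} recalls the algorithms. The convergence theorem is
stated in Section~\ref{sec:conv} and the rates in Section~\ref{sec:rate}.
Section~\ref{sec:proofs} contains the proofs, and two standard lemmas are
proved in Appendix~\ref{sec:tech}. Results of \cite{lf} are numbered as in its
arXiv version.

\section{The Block Online EM algorithms}
\label{sec:algo}

\subsection{Notations and model assumptions}

The parameter $\theta$ ranges over a compact set $\Theta\subset\R^{d_\theta}$.
The hidden chain lives on $\Xset$ and has transition density $m_\theta(x,x')$
with respect to a finite measure $\lambda$. In state $x$, the observation has
density $g_\theta(x,\cdot)$ on $\Yset$. The data
$\bfY=\{Y_t\}_{t\in\mathbb{Z}}$ need not be generated by this model.

For integers $r<u$ and a probability $\chi$ on $\Xset$, consider the measure
\begin{equation}
\label{eq:measure}
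\chi(\rmd x_r)\prod_{i=r+1}^{u}
m_\theta(x_{i-1},x_i)\,g_\theta(x_i,Y_i)\,\lambda(\rmd x_i)\;.
\end{equation}
Its total mass $Z^\chi_{r,u}(\theta)$ is the likelihood of $Y_{r+1:u}$, and its
normalization $\Pi^\chi_{\theta,r,u}$ is the smoothing distribution of
$X_{r:u}$. The model is a curved exponential family with sufficient statistic
$S(x,x',y)\in\R^d$ and M-step map $\bar\theta$; see A\ref{A:exp} below. Put
\[
S_t(x,x')\eqdef S(x,x',Y_t)\;,\qquad M_t\eqdef\sup_{x,x'}|S_t(x,x')|\;.
\]
The E-step on the observations $Y_{T+1:T+\tau}$ returns
\[
\bar S^{\chi,T}_\tau(\theta)\eqdef\frac1\tau\sum_{t=T+1}^{T+\tau}
\Phi_t^{\chi,T,T+\tau}(\theta)\;,\quad\text{where}\quad
\Phi_t^{\chi,r,u}(\theta)\eqdef\int S_t(x_{t-1},x_t)\,
\rmd\Pi^\chi_{\theta,r,u}\;.
\]

\subsection{The algorithm and its averaged version}

Fix positive integers $\{\tau_n\}_{n\ge1}$, probabilities $\{\chi_n\}_{n\ge0}$
on $\Xset$ and a point $\theta_0\in\Theta$. Let $T_0=0$ and
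$T_n=\tau_1+\dots+\tau_n$. On the $n$-th block, the algorithm computes
\[
s_n\eqdef\bar S^{\chi_{n-1},T_{n-1}}_{\tau_n}(\theta_{n-1})
\]
or a Monte Carlo approximation $\widetilde s_n$ of it; in the exact case
$\widetilde s_n=s_n$. (These are $S_{n-1}$ and $\widetilde S_{n-1}$ in
\cite{lf}.) The BOEM estimate and the averaged BOEM estimate are
\[
\theta_n\eqdef\bar\theta(\widetilde s_n)\;,\qquad
\widetilde\theta_n\eqdef\bar\theta\Big(\frac1{T_n}\sum_{k=1}^n
\tau_k\widetilde s_k\Big)\;.
\]
As in \cite{lf}, the arguments of $\bar\theta$ are understood to lie in its
domain, and the random numbers used by the Monte Carlo method generate a
$\sigma$-field $\mathcal H$ independent of $\bfY$. Thus $\theta_n$ is
$\F_{T_n}$-measurable, where $\F_k\eqdef\sigma(Y_i,\,i\le k)\vee\mathcal H$.
We write $\E_k$ for $\E[\,\cdot\,|\F_k]$ and $\|\cdot\|_p$ for the $\rmL_p$
norm.

\section{Convergence of the Block Online EM algorithms}
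\label{sec:conv}

\subsection{Assumptions}

The following conditions come from \cite{lf}. A number $\bar p>2$ is fixed
throughout.

\begin{hypA}\label{A:exp}
For some continuous maps $\phi:\Theta\to\R$, $\psi:\Theta\to\R^d$ and
$S:\Xset^2\times\Yset\to\R^d$,
\[
m_\theta(x,x')g_\theta(x',y)=\exp Q\big(\theta,S(x,x',y)\big)\;,\qquad
Q(\theta,s)\eqdef\phi(\theta)+\langle s,\psi(\theta)\rangle\;.
\]
The convex hull of the range of $S$ lies in an open set $\Sset$. For
$s\in\Sset$, the function $Q(\cdot,s)$ has a unique maximizer $\bar\theta(s)$,
which is continuous in $s$.
\end{hypA}
\begin{hypA}\label{A:strong}
$0<\sigma_-\le m_\theta(x,x')\le\sigma_+<\infty$ for all $\theta,x,x'$. We put
$\rho\eqdef1-\sigma_-/\sigma_+$.
\end{hypA}
\begin{hypA}\label{A:moment}
$\|M_0\|_{\bar p}<\infty$.
\end{hypA}
\begin{hypA}\label{A:mix}
$\bfY$ is stationary, and there are $C<\infty$ and $\beta\in(0,1)$ such that,
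for all $k\in\mathbb Z$, $j\ge0$ and $B\in\sigma(Y_i,\,i\ge k+j)$,
\[
\E\,\big|\PP(B\,|\,Y_i,\,i\le k)-\PP(B)\big|\le C\beta^j\;.
\]
\end{hypA}
\begin{hypA}\label{A:block}
$\tau_n=\lfloor cn^a\rfloor$ for some $c>0$ and $a>1$.
\end{hypA}
\begin{hypA}\label{A:mc}
$\|\widetilde s_n-s_n\|_{\bar p}=O(\tau_n^{-b})$ for some $b\ge(a+1)/(2a)$.
\end{hypA}

Condition A\ref{A:mix} uses the mixing coefficient exactly as it is displayed
in \cite{lf}. It amounts to geometric $\alpha$-mixing, and so it also covers
geometric $\beta$-mixing in the usual sense. The integrability condition A4(b)
of \cite{lf} is not needed.

\subsection{The limiting EM algorithm}

\begin{theorem}
\label{th:lln}
Assume A\ref{A:exp}--\ref{A:mix}.
\begin{enumerate}[i)]
\item There is a stationary sequence of random continuous functions $\Phi_t$ on
$\Theta$ such that, almost surely, for all $\theta$, $\chi$ and $r<t\le u$,
\begin{equation}
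\label{eq:forget}
|\Phi_t^{\chi,r,u}(\theta)-\Phi_t(\theta)|\le
2M_t\,(\rho^{t-r-1}+\rho^{u-t})\;.
\end{equation}
The function $\mapS(\theta)\eqdef\E\,\Phi_0(\theta)$ is continuous and takes
its values in $\Sset$.
\item If $\sum_n1/\tau_n<\infty$, then
\[
\sup_{\theta,\chi}\big|\bar S^{\chi,T_{n-1}}_{\tau_n}(\theta)-\mapS(\theta)\big|
\underset{n\to\infty}{\longrightarrow}0\;,\qquad\PP\text{-a.s.}
\]
\end{enumerate}
\end{theorem}

The limiting EM algorithm is the iteration
$\check\theta_n=\mapR(\check\theta_{n-1})$. The map $\mapR$ and its set of
stationary points are
\[
\mapR\eqdef\bar\theta\circ\mapS\;,\qquad
\Lset\eqdef\{\theta\in\Theta;\ \mapR(\theta)=\theta\}\;.
\]

\begin{proposition}
\label{prop:lyap}
Assume A\ref{A:exp}--\ref{A:mix}. The limit
$\ell(\theta)\eqdef\lim_TT^{-1}\E\log Z^\chi_{0,T}(\theta)$ exists, does not
depend on $\chi$, and is continuous in $\theta$. Moreover
$\ell(\mapR(\theta))\ge\ell(\theta)$, with equality if and only if
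$\theta\in\Lset$.
\end{proposition}

In \cite{lf}, $\ell(\theta)$ is the almost sure limit of
$T^{-1}\log Z^\chi_{0,T}(\theta)$. This is the same number, since these
variables are bounded in $\rmL_2$ (see Section~\ref{proof:lyap}). Set
$\W\eqdef\exp\ell$. We can now state the main theorem of \cite{lf}.

\begin{theorem}
\label{th:conv}
Assume A\ref{A:exp}--\ref{A:mix}, and suppose that $\W(\Lset)$ has empty
interior.
\begin{enumerate}[i)]
\item For every $\check\theta_0\in\Theta$ there is a number $w_\star$ such that
the distance from $\check\theta_n$ to
$\{\theta\in\Lset;\ \W(\theta)=w_\star\}$ tends to $0$.
\item Under A\ref{A:block}--\ref{A:mc}, almost every path of
$\{\theta_n\}_{n\ge0}$ has the same property.
\end{enumerate}
\end{theorem}

The proof of ii) uses A\ref{A:block}--\ref{A:mc} only through
$\sum_n1/\tau_n<\infty$ and $\widetilde s_n-s_n\to0$ a.s. It does not use the
measurability of $\theta_n$ with respect to $\F_{T_n}$.

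\begin{remark}
In ii) the level $w_\star$ may depend on the path. This is what the proof in
\cite{lf} gives, and the words ``the same stationary points'' in its statement
must be read in this way. Indeed, let $\Xset=\{-1,1\}$, $m_\theta=1/2$,
$g_\theta(x,\cdot)=\mathcal N(\theta x,1)$, $\Theta=[-2,2]$ and $Y_t\equiv2$.
Then $\mapR(\theta)=2\tanh2\theta$, and the limiting EM started at $0$ stays
there. A Monte Carlo error on the first block alone can give $\theta_1=1$,
after which $\ell(\theta_n)\ge\ell(1)>\ell(0)$.
\end{remark}

\section{Rate of convergence of the Block Online EM algorithms}
\label{sec:rate}

Fix $\theta_\star\in\Lset$ and put $s_\star\eqdef\mapS(\theta_\star)$ and
$\Omega_\star\eqdef\{\lim_n\theta_n=\theta_\star\}$. The next condition is A8
in \cite{lf}.

\begin{hypA}\label{A:stable}
The maps $\mapS$ and $\bar\theta$ are of class $\mathrm C^2$, and the matrix
$\Gamma\eqdef\nabla(\mapS\circ\bar\theta)(s_\star)$ has spectral radius less
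than $1$.
\end{hypA}

We denote by $O_{\rmL_p}(1)$ a sequence bounded in $\rmL_p$, and by
$O_{\mathrm{a.s}}(1)$ an almost surely bounded sequence.

\begin{theorem}
\label{th:rate}
Assume A\ref{A:exp}--\ref{A:stable}, and let $p\in(2,\bar p)$. Then
\begin{align}
\sqrt{\tau_n}\,(\theta_n-\theta_\star)\1_{\Omega_\star}
&=O_{\rmL_p}(1)+\frac1{\sqrt{\tau_n}}\,O_{\rmL_{p/2}}(1)\,O_{\mathrm{a.s}}(1)\;,
\label{eq:rate}\\
\sqrt{T_n}\,(\widetilde\theta_n-\theta_\star)\1_{\Omega_\star}
&=O_{\rmL_p}(1)+\frac n{\sqrt{T_n}}\,O_{\rmL_{p/2}}(1)\,O_{\mathrm{a.s}}(1)\;.
\label{eq:rate:av}
\end{align}
\end{theorem}

These are Theorems~5.1 and~5.2 of \cite{lf}. Since $n/\sqrt{T_n}\to0$, the
averaged estimate attains the rate $T_n^{-1/2}$ for every $a>1$.

\section{Proofs}
\label{sec:proofs}

We discard the null set on which some $M_t$ is infinite. The letter $C$ stands
for deterministic constants that do not depend on time indices, on $\theta$, on
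$\chi$, or on the quantities $h$ and $\varepsilon$ below. By A\ref{A:exp} and
the compactness of $\Theta$,
\begin{equation}
\label{eq:bounded}
\big|\log\{m_\theta(x,x')g_\theta(x',Y_t)\}\big|\le C(1+M_t)\;,
\end{equation}
so the measures \eqref{eq:measure} are finite and nonzero.

\subsection{Proof of Theorem~\ref{th:lln}}

\textit{Proof of i).} By Lemma~\ref{lem:forget}, the law of $(X_{t-1},X_t)$
under $\Pi^\chi_{\theta,r,u}$ converges in total variation as $r\to-\infty$ and
$u\to\infty$, to a limit that does not depend on $\chi$. Let $\Phi_t(\theta)$
be the integral of $S_t$ under this limit. Then $\{\Phi_t\}$ is stationary,
$|\Phi_t|\le M_t$, and the lemma gives \eqref{eq:forget}. A convex subset of
$\R^d$ contains the mean of any integrable random vector with values in it.
Hence $\Phi_0(\theta)$, and then $\mapS(\theta)$, lie in the convex hull of the
range of $S$, and so in $\Sset$.

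Fix one $\chi$, and for $h\ge0$ put $\Phi^h_t\eqdef\Phi_t^{\chi,t-h-1,t+h}$.
This is a function of $Y_{t-h:t+h}$, and
\begin{equation}
\label{eq:window}
|\Phi_t(\theta)-\Phi^h_t(\theta)|\le4\rho^hM_t\;.
\end{equation}
It is the mean of $S_t$ under a density proportional to
$\exp\langle H,\psi(\theta)\rangle$, where
$H=\sum_{|i-t|\le h}S_i(x_{i-1},x_i)$. This mean is defined for every value of
$\psi$ in $\R^d$, and its derivative in a direction $v$ is the covariance of
$S_t$ and $\langle H,v\rangle$. Therefore
\begin{equation}
\label{eq:lip}
|\Phi^h_t(\theta)-\Phi^h_t(\theta')|\le2M_t\min\Big\{1,\
|\psi(\theta)-\psi(\theta')|\sum_{|i-t|\le h}M_i\Big\}\;.
\end{equation}
By \eqref{eq:window} and \eqref{eq:lip}, $\Phi_t$ is continuous. So is $\mapS$,
by dominated convergence.

\medskip
\textit{Proof of ii).} Let $\xi_t\eqdef\Phi_t-\mapS$ and
$\xi^h_t\eqdef\Phi^h_t-\E\,\Phi^h_t$. Summing \eqref{eq:forget} over a block
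gives
\begin{equation}
\label{eq:edge}
\sup_{\theta,\chi}\Big|\tau\{\bar S^{\chi,T}_\tau(\theta)-\mapS(\theta)\}
-\sum_{t=T+1}^{T+\tau}\xi_t(\theta)\Big|\le B_{T,\tau}\;,\qquad
\|B_{T,\tau}\|_{\bar p}\le C\;,
\end{equation}
where $B_{T,\tau}=2\sum_{t=T+1}^{T+\tau}(\rho^{t-T-1}+\rho^{T+\tau-t})M_t$. As
$\sum_n\E B_{T_{n-1},\tau_n}/\tau_n<\infty$, we have
$B_{T_{n-1},\tau_n}/\tau_n\to0$ a.s. Writing
$A_nf\eqdef\tau_n^{-1}\sum_{t=T_{n-1}+1}^{T_n}f_t$, it remains to show that
$\sup_\theta|A_n\xi(\theta)|\to0$ a.s.

First let $f_t=f(Y_{t-h:t+h})$ be real and in $\rmL_{\bar p}$. For $j\ge2h$,
Lemma~\ref{lem:mix} with $p=2$ gives
\[
|\mathrm{Cov}(f_0,f_j)|\le\|f_0\|_2\,\|\E_hf_j-\E f_j\|_2
\le C\|f_0\|_{\bar p}^2\,\beta^{(j-2h)(1/2-1/\bar p)}\;.
\]
So $\mathrm{Var}(A_nf)=O(1/\tau_n)$, which is summable, and
\begin{equation}
\label{eq:slln}
A_nf\longrightarrow\E f_0\;,\qquad\PP\text{-a.s.}
\end{equation}

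Next let $\varepsilon\in(0,1]$. Since $\psi(\Theta)$ is bounded in $\R^d$,
there is a set $N\subset\Theta$ of at most $C\varepsilon^{-d}$ points, and a
Borel map $\theta\mapsto\hat\theta\in N$, with
$|\psi(\theta)-\psi(\hat\theta)|\le\varepsilon$. By \eqref{eq:window} and
\eqref{eq:lip}, for every $\theta$,
\begin{equation}
\label{eq:net}
\begin{gathered}
|\xi_t(\theta)-\xi^h_t(\hat\theta)|\le D_t+\E D_0\;,\\
D_t\eqdef4\rho^hM_t+2M_t\min\Big\{1,\ \varepsilon\sum_{|i-t|\le h}M_i\Big\}\;.
\end{gathered}
\end{equation}
Apply \eqref{eq:slln} to $D$ and to the coordinates of the finitely many
$\xi^h(\theta)$, $\theta\in N$. This yields
\[
\limsup_n\ \sup_\theta|A_n\xi(\theta)|\le2\,\E D_0\;,\qquad\PP\text{-a.s.}
\]
The right-hand side tends to $0$ when $\varepsilon\to0$ and then $h\to\infty$.
\qed

\subsection{Proof of Proposition~\ref{prop:lyap}}
\label{proof:lyap}

By \eqref{eq:bounded}, $T^{-1}\log Z^\chi_{0,T}(\theta)$ is bounded in
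$\rmL_2$. The likelihood depends on $\chi$ only through
$\int\chi(\rmd x)m_\theta(x,\cdot)\in[\sigma_-,\sigma_+]$, so a change of
$\chi$ alters $\log Z$ by at most $c_0=\log(\sigma_+/\sigma_-)$. Also
$Z^\chi_{0,T+T'}=Z^\chi_{0,T}Z^{\chi'}_{T,T+T'}$, where $\chi'$ is the law of
$X_T$ under $\Pi^\chi_{\theta,0,T}$. Hence
$T\mapsto c_0+\E\log Z^\chi_{0,T}(\theta)$ is subadditive. By Fekete's lemma
the limit $\ell(\theta)$ exists; it is finite and does not depend on $\chi$.

Jensen's inequality under $\Pi^\chi_{\theta,0,T}$ gives
\[
\frac1T\log\frac{Z^\chi_{0,T}(\theta')}{Z^\chi_{0,T}(\theta)}\ge
Q\big(\theta',\bar S^{\chi,0}_T(\theta)\big)
-Q\big(\theta,\bar S^{\chi,0}_T(\theta)\big)\;.
\]
Now $Q$ is affine in $s$, and $\E\bar S^{\chi,0}_T(\theta)\to\mapS(\theta)$ by
\eqref{eq:edge}. Taking expectations and letting $T\to\infty$, we obtain
\[
\ell(\theta')-\ell(\theta)\ge
Q(\theta',\mapS(\theta))-Q(\theta,\mapS(\theta))\;.
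\]
Exchanging $\theta$ and $\theta'$ gives an upper bound of the same form. As
$\mapS$ is bounded, $\ell$ is continuous. For $\theta'=\mapR(\theta)$, the
unique maximizer of $Q(\cdot,\mapS(\theta))$, the right-hand side is positive
unless $\mapR(\theta)=\theta$. \qed

\subsection{Proof of Theorem~\ref{th:conv}}

Put $e_n\eqdef\widetilde s_n-\mapS(\theta_{n-1})$. By
A\ref{A:block}--\ref{A:mc}, $\sum_n\E|\widetilde s_n-s_n|^2\le
C\sum_n1/\tau_n<\infty$. Together with Theorem~\ref{th:lln}~ii), this shows
that
\begin{equation}
\label{eq:e}
\theta_{n+1}=\bar\theta\big(\mapS(\theta_n)+e_{n+1}\big)\quad\text{with}\quad
e_n\to0\;,\qquad\PP\text{-a.s.}
\end{equation}
The limiting EM is the case $e_n=0$. It is thus enough to consider one
deterministic sequence satisfying \eqref{eq:e}. If $\theta_n\to\theta$ along a
subsequence, then $\theta_{n+1}\to\mapR(\theta)$ along that subsequence, by
continuity.

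Suppose that $\ell(\theta_n)$ does not converge. Since $\ell(\Lset)$ has empty
interior, there is a level $v\notin\ell(\Lset)$ strictly between its lower and
upper limits. Then $\ell(\theta_n)\ge v>\ell(\theta_{n+1})$ for infinitely many
$n$. Any limit point $\theta$ of these $\theta_n$ satisfies
\[
\ell(\theta)\ge v\ge\ell(\mapR(\theta))\ge\ell(\theta)\;.
\]
By Proposition~\ref{prop:lyap}, $\theta\in\Lset$, so
$v=\ell(\theta)\in\ell(\Lset)$. This is a contradiction.

Hence $\W(\theta_n)$ has a limit $w_\star$. If $\theta$ is a limit point of
$\{\theta_n\}$, so is $\mapR(\theta)$. Therefore
$\W(\mapR(\theta))=\W(\theta)=w_\star$, and $\theta\in\Lset$. The result
follows because $\Theta$ is compact. \qed

\subsection{Proof of Theorem~\ref{th:rate}}

Fix $p\in(2,\bar p)$; constants may now depend on $p$.

\begin{lemma}
\label{lem:mart}
Assume A\ref{A:exp}--\ref{A:mix}. Let $\vartheta$ be an $\F_T$-measurable
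random element of $\Theta$. For all $\tau\ge1$ and $\chi$,
\[
\tau\{\bar S^{\chi,T}_\tau(\vartheta)-\mapS(\vartheta)\}
=\sum_{k=T+1}^{T+\tau}d_k+\zeta\;,
\]
where the $d_k$ are $\{\F_k\}$-martingale increments, and
$\|d_k\|_p$ and $\|\zeta\|_p$ are bounded by a constant that does not depend on
$\vartheta$, $T$, $\tau$, $\chi$ or $k$.
\end{lemma}

\begin{proof}
We claim that there is $\eta<1$ such that, for all $k\ge T$ and all $t$,
\begin{equation}
\label{eq:mixingale}
\big\|\E_k\xi_t(\vartheta)-\xi_t(\vartheta)\1_{t\le k}\big\|_p
\le C\eta^{|t-k|}\;.
\end{equation}
For $t\le k$ this follows from \eqref{eq:window}, because $\xi_t(\vartheta)$ is
within $4\rho^{k-t}M_t$ of the $\F_k$-measurable variable
$\Phi^{k-t}_t(\vartheta)-\mapS(\vartheta)$.

For $t>k$, use \eqref{eq:net} with $h=\lfloor(t-k)/2\rfloor$, and let
$\kappa=1/p-1/\bar p$. The variable $\hat\vartheta$ is $\F_k$-measurable with
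values in $N$, and $\xi^h_t(\theta)$ involves only the $Y_i$ with $i\ge k+h$.
Hence
\begin{align*}
\|\E_k\xi_t(\vartheta)\|_p
&\le2\|D_0\|_p+\sum_{\theta\in N}\|\E_k\xi^h_t(\theta)\|_p\\
&\le C\big\{\rho^h+((2h+1)\varepsilon)^\kappa
+\varepsilon^{-d}\beta^{\kappa h}\big\}\;.
\end{align*}
The sum was bounded by Lemma~\ref{lem:mix}. For $D_0$ we used H\"older's
inequality and $\|\min(1,X)\|_{1/\kappa}\le(\E X)^\kappa$, valid for $X\ge0$.
The choice $\varepsilon=\beta^{\kappa h/(2d)}$ proves \eqref{eq:mixingale}.

Put $\Xi_k=\sum_{t=T+1}^k\xi_t(\vartheta)$, with $\Xi_T=0$, and
$\Xi=\Xi_{T+\tau}$. Summing \eqref{eq:mixingale} over $t$ gives
\[
\|\E_k\Xi-\Xi_k\|_p\le C\;,\qquad T\le k\le T+\tau\;.
\]
Since $\|\Xi_k-\Xi_{k-1}\|_p\le2\|M_0\|_p$, the increments
$d_k\eqdef\E_k\Xi-\E_{k-1}\Xi$ are bounded in $\rmL_p$. So is
$\Xi-\sum_kd_k=(\Xi-\E_{T+\tau}\Xi)+\E_T\Xi$. We conclude with \eqref{eq:edge}.
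\end{proof}

\textit{The noise.} Apply the lemma on each block, with
$\vartheta=\theta_{n-1}$. By A\ref{A:block}--\ref{A:mc},
\[
\tau_ne_n=\sum_{k=T_{n-1}+1}^{T_n}d_k+\zeta_n\;,\qquad
\|\zeta_n\|_p\le C(1+\tau_n^{1-b})\le Cn^{(a-1)/2}\;.
\]
Burkholder's inequality \cite[Theorem~2.10]{hh}, followed by Minkowski's, shows
that martingale increments in $\R^d$ satisfy
$\|\sum_kd_k\|_p^2\le C_{p,d}\sum_k\|d_k\|_p^2$ when $p\ge2$. As $T_n$ is of
order $n^{a+1}$, we get, for any deterministic matrices $H_j$,
\begin{equation}
\label{eq:noise}
\|e_n\|_p\le\frac C{\sqrt{\tau_n}}\;,\qquad
\Big\|\sum_{j=1}^n\tau_jH_je_j\Big\|_p\le C\sqrt{T_n}\,\max_{j\le n}|H_j|\;.
\end{equation}
(The first bound is \cite[Theorem~4.1~iii)]{lf}.)

\medskip
\textit{Linearization.} By A\ref{A:stable}, we can choose the norm on $\R^d$
and $\gamma<1$ so that the operator norm satisfies $|\Gamma|<\gamma$. Define,
for $n\ge0$,
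\[
\mu_n\eqdef\sum_{j=1}^n\Gamma^{n-j}e_j\;,\qquad
U_n\eqdef\gamma^n+\sum_{j=1}^n\gamma^{n-j}|e_j|\;,\qquad
V_n\eqdef\sum_{j=0}^n\gamma^{n-j}U_j^2\;.
\]
By A\ref{A:block},
\begin{equation}
\label{eq:ratio}
\tau_k/\tau_j\le C(1+k-j)^a\;,\qquad1\le j\le k\;.
\end{equation}
With \eqref{eq:noise}, this gives, for $n\ge1$,
\begin{equation}
\label{eq:UV}
\|\mu_n\|_p\le\|U_n\|_p\le C/\sqrt{\tau_n}\;,\qquad
\|V_n\|_{p/2}\le C/\tau_n\;.
\end{equation}

The maps $\bar\theta$ and $\mapS\circ\bar\theta$ send $s_\star$ to
$\theta_\star$ and to $s_\star$. They are $\mathrm C^2$ near $s_\star$ and
bounded on $\Sset$. Their first-order Taylor remainders at $s_\star$ are
therefore at most $C|s-s_\star|^2$ on the whole of $\Sset$. Put $z_0=0$ and
$z_n=\widetilde s_n-s_\star$. Then
\[
z_n=\Gamma z_{n-1}+e_n+r_n\;,\qquad|r_1|\le C\;,\qquad
|r_n|\le C|z_{n-1}|^2\quad(n\ge2)\;.
\]
Almost surely on $\Omega_\star$, \eqref{eq:e} gives $z_n\to0$, so that
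$|z_n|\le\gamma|z_{n-1}|+|e_n|$ for all large $n$. Since
$U_n=\gamma U_{n-1}+|e_n|>0$, induction shows that
\[
K\eqdef\max\Big\{1,\ \1_{\Omega_\star}\sup_n|z_n|/U_n\Big\}
\]
is almost surely finite. On $\Omega_\star$ we then have
$|r_j|\le CK^2U_{j-1}^2$ for all $j\ge1$. As
$z_n-\mu_n=\sum_{j=1}^n\Gamma^{n-j}r_j$, it follows that
\[
|z_n-\mu_n|+|z_n|^2\le CK^2V_n\qquad\text{on }\Omega_\star\;.
\]

\textit{Conclusion.} Both estimates have the form
$\bar\theta(\sum_{k\le n}w_k\widetilde s_k)$, for nonnegative weights $w_k$
with sum $1$. Let $\Upsilon=\nabla\bar\theta(s_\star)$. The Taylor bound for
$\bar\theta$ and the convexity of $|\cdot|^2$ give, on $\Omega_\star$,
\[
\Big|\bar\theta\Big(\sum_{k=1}^nw_k\widetilde s_k\Big)-\theta_\star
-\Upsilon\sum_{k=1}^nw_k\mu_k\Big|\le CK^2\sum_{k=1}^nw_kV_k\;.
\]
The factor $K^2$ is the term $O_{\mathrm{a.s}}(1)$ of the theorem. For $w_n=1$,
\eqref{eq:UV} yields \eqref{eq:rate}. For $w_k=\tau_k/T_n$, \eqref{eq:UV}
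yields $\|\sum_kw_kV_k\|_{p/2}\le Cn/T_n$, while
\[
\sum_{k=1}^nw_k\mu_k=\frac1{T_n}\sum_{j=1}^n\tau_jH_je_j\;,\qquad
H_j=\sum_{k=j}^n\frac{\tau_k}{\tau_j}\,\Gamma^{k-j}\;.
\]
By \eqref{eq:ratio}, $|H_j|\le C$. So \eqref{eq:noise} gives
$\|\sum_kw_k\mu_k\|_p\le C/\sqrt{T_n}$, and \eqref{eq:rate:av} follows. \qed

\appendix

\section{Technical results}
\label{sec:tech}

Both lemmas are known, and are proved here to keep the paper self-contained.
The first is the forgetting property of the smoother, with its usual proof; see
\cite[Section~4.3]{cmr} and \cite[Section~3]{lf-supp}. The total variation
distance between $P$ and $P'$ is $\sup_B|P(B)-P'(B)|$, and $0^0=1$.

\begin{lemma}
\label{lem:forget}
Assume A\ref{A:exp}--\ref{A:strong}, and that every $M_i$ is finite. Let
$r'\le r<t\le u\le u'$. For all $\theta$, $\chi$ and $\chi'$, the laws of
$(X_{t-1},X_t)$ under $\Pi^\chi_{\theta,r,u}$ and $\Pi^{\chi'}_{\theta,r',u'}$
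are at total variation distance at most $\rho^{t-r-1}+\rho^{u-t}$.
\end{lemma}

\begin{proof}
For a bounded positive function $v$, let $P^{\chi,v}$ be the probability
proportional to \eqref{eq:measure} multiplied by $v(x_u)$. The law of $X_{r:u}$
is $P^{\chi,1}$ under the first distribution. Under the second, it is
$P^{\chi'',v}$ for some $\chi''$ and $v$, as one sees by integrating out the
other coordinates.

Under $P^{\chi,v}$, the sequence $X_{r:u}$ is a Markov chain in both directions
of time. Its forward and backward kernels are proportional to
\[
m_\theta(x_{i-1},x_i)\,\nu_i^+(\rmd x_i)\qquad\text{and}\qquad
m_\theta(x_{i-1},x_i)\,\nu_{i-1}^-(\rmd x_{i-1})\;,
\]
for some probabilities $\nu_i^+$ that do not depend on $\chi$ and $\nu_{i-1}^-$
that do not depend on $v$. By A\ref{A:strong}, these kernels dominate
$(1-\rho)\nu_i^+$ and $(1-\rho)\nu_{i-1}^-$. Each of them therefore contracts
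total variation by a factor $\rho$.

Running forward from time $r$, a change of $\chi$ moves the law of $X_{t-1}$,
and hence that of the pair, by at most $\rho^{t-r-1}$. Running backward from
time $u$, a change of $v$ moves the law of $X_t$, and hence that of the pair,
by at most $\rho^{u-t}$.
\end{proof}

The second lemma is the usual moment inequality for strongly mixing sequences;
see \cite[Section~2]{mcleish}.

\begin{lemma}
\label{lem:mix}
Assume A\ref{A:mix}, and let $1\le p<\bar p$. If $j\ge0$ and $f$ is a
$\sigma(Y_i,\,i\ge k+j)$-measurable random vector in $\R^d$, then
\[
\|\E_kf-\E f\|_p\le C\beta^{j(1/p-1/\bar p)}\|f\|_{\bar p}\;.
\]
\end{lemma}

\begin{proof}
We may take $f$ real, with $\|f\|_{\bar p}=1$. Since $\mathcal H$ is
independent of $\bfY$, it plays no role in $\E_kf$. For $L>0$, let
$f_L=f\1_{|f|\le L}=-L+\int_{-L}^L\1_{f_L>y}\,\rmd y$. The variable
$\E_kf_L-\E f_L$ is bounded by $2L$, and by A\ref{A:mix} its $\rmL_1$ norm is
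at most $CL\beta^j$. Its $\rmL_p$ norm is thus at most $CL\beta^{j/p}$. Also
$\|f-f_L\|_p\le L^{1-\bar p/p}$. Take $L=\beta^{-j/\bar p}$.
\end{proof}

\end{document}
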